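\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\title{Vertex-connectivity in orientations of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems on packing mixed arborescences tell when a mixed graph can be oriented so that every vertex is reached from the roots by many arc-disjoint paths. We treat the problem for vertex-disjoint paths. We prove an orientation theorem for intersecting supermodular functions on bisets whose walls have fewer than $k$ vertices: the obvious necessary cut condition becomes sufficient when multiplied by $8k-2$. This gives an approximate characterization of the mixed graphs with a rooted $k$-connected orientation, also under a matroid constraint on the roots. No vertex-connectivity beyond $k$ is required. We then show that the factor must be at least of order $\sqrt k$. In particular, for mixed graphs, Frank's conjecture on $k$-connected orientations is false with any constant in the place of $2$. The method also shows that every $64$-connected mixed graph has a $2$-connected orientation, which answers a question of H\"orsch and Szigeti. All the orientations can be found in polynomial time.
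\end{abstract}

\section{Introduction}

The subject of this article is the orientation of mixed graphs under vertex-connectivity requirements. We begin with an informal account. The terminology is collected in Section~\ref{defi}.

Edmonds \cite{ed} proved that a digraph has $k$ arc-disjoint spanning arborescences with a given root exactly when every vertex is reached from the root by $k$ arc-disjoint paths. Frank \cite{f78} extended this to mixed graphs, where the edges must be oriented first. Matroid constraints, reachability and hyperedges were added later \cite{fklst,mt,gy}, and H\"orsch and Szigeti \cite{hs} gave a common generalization. In all these results the paths to a vertex may share vertices.

If they may not, the cuts become bisets. For digraphs this causes little harm, as Frank and Tardos \cite{ft} showed. For orientations it changes the problem. Frank \cite{f95} conjectured that the natural cut condition characterizes the graphs with a $k$-connected orientation. Thomassen \cite{t15} proved this for $k=2$. Durand de Gevigney \cite{ddg} refuted it for $k\ge3$ and showed that the decision problem is then NP-hard. For mixed graphs it is NP-hard already for $k=2$ \cite{hs2}. The known sufficient conditions for all $k$ concern undirected graphs of vertex-connectivity of order $k^2$ \cite{gjkv,bby}, or special classes of digraphs, see \cite{zbzy}. They are far from necessary, as they say nothing about a graph with a separator of size $k$.

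Our main result is that for rooted connectivity the cut condition is sufficient up to a factor of order $k$. It holds for all mixed graphs, and more generally for supermodular functions on bisets. Our second result is that no constant factor will do. This contrasts with arc-disjoint paths, for which the factor is $2$ for every $k$.

Our third result concerns connectivity in both directions. Jackson and Thomassen \cite{t89} conjectured that every $2k$-connected digraph has a spanning $k$-connected subdigraph without $2$-cycles. H\"orsch and Szigeti \cite{hs2} asked whether any amount of connectivity suffices, and singled out the case $k=2$. That case is listed as open in \cite{zbzy,bw}. We show that $64$ suffices.

Both existence proofs use iterative rounding. The plan of uncrossing tight constraints and counting ends of edges is due to Jain \cite{jain}. Uncrossing for pairs of sets comes from \cite{fj} and was used for rounding in \cite{fjw,cvv}. What we add is a way to avoid rounding altogether. We ask a fractional orientation for $\lambda$ times the requirement and credit each oriented edge with $\lambda$ units. We then show that some edge is already integral, and orienting it costs nothing.

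We do not settle the conjecture of Jackson and Thomassen, and we obtain no bound for it when $k\ge3$. We also leave a gap between $\sqrt k$ and $k$, and our lower bound does not apply to undirected graphs.

Section~\ref{defi} fixes the notation and Section~\ref{res} states the results. Section~\ref{proofs} contains the proofs and Section~\ref{alg} the algorithms.

\section{Definitions}\label{defi}

All graphs are finite and loopless. Parallel arcs and edges are allowed. For matroids and submodular functions we refer to \cite{book}.

\subsection{Mixed graphs}

A \emph{mixed graph} $H=(V,A\cup E)$ has a set $A$ of arcs and a set $E$ of edges. An \emph{orientation} of $H$ replaces each edge $uv$ by one of the arcs $uv$ and $vu$. A \emph{path} follows arcs forwards and edges in either direction. We call $H$ \emph{$k$-connected} if $|V|>k$ and, after the deletion of fewer than $k$ vertices, there is still a path from every vertex to every other one. A digraph can be viewed as a mixed graph whose edges are its $2$-cycles.

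As in \cite{hs}, a \emph{rooted mixed graph} is a mixed graph $H=(V\cup R,A\cup E)$ in which no arc enters a vertex of $R$ and no edge is incident to one. Together with a matroid $\M$ on $R$, with rank function $r_\M$, it is \emph{matroid-rooted}. A \emph{fan} to $v\in V$ is a set of paths from $R$ to $v$, any two of which share only $v$. A matroid-rooted digraph is \emph{$\M$-connected} if every $v\in V$ has a fan whose initial vertices form a basis of $\M$. A rooted digraph is \emph{rooted $k$-connected} if every $v\in V$ has a fan of $k$ paths. This is the case of the uniform matroid of rank $k$.

\subsection{Bisets}

A \emph{biset} $\X=(X_O,X_I)$ consists of an \emph{outer set} $X_O$ and an \emph{inner set} $X_I\subseteq X_O$ of vertices. Its \emph{wall} is $X_W=X_O-X_I$, and its \emph{exterior} $X_E$ is the complement of $X_O$. We write $\X\sqsubseteq\Y$ if $X_O\subseteq Y_O$ and $X_I\subseteq Y_I$. The bisets $\X\sqcap\Y$ and $\X\sqcup\Y$ are formed by componentwise intersection and union. Two bisets \emph{cross} if their inner sets meet, their exteriors meet, and they are incomparable. A family is \emph{cross-free} if no two members cross.

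An arc \emph{enters} $\X$ if its tail is in $X_E$ and its head is in $X_I$. An edge \emph{enters} $\X$ if one of its orientations does. We count the entering arcs of $A$ by $d_A^-(\X)$ and the entering edges of $E$ by $d_E(\X)$. The function $|X_W|$ is modular, and
\begin{equation}\label{sub}
\text{an arc enters at least as many of $\X,\Y$ as of $\X\sqcap\Y,\X\sqcup\Y$.}
\end{equation}
A function $p$ on bisets is \emph{positively intersecting supermodular} if $p(\X)+p(\Y)\le p(\X\sqcap\Y)+p(\X\sqcup\Y)$ whenever $X_I\cap Y_I\neq\emptyset$ and $p(\X),p(\Y)>0$.

\subsection{Fractional orientations}

A \emph{fractional orientation} $y$ of an edge set $E'$ gives the two orientations of each edge nonnegative values with sum $1$. It is \emph{positive} if all values are positive. We denote by $y^-(\X)$ the total value of the orientations entering $\X$.

Fix a reference orientation of $E'$. The vector $\chi(\X)\in\mathbb R^{E'}$ has entry $1$ at an edge whose reference orientation enters $\X$, entry $-1$ if the opposite orientation does, and entry $0$ otherwise. If $y$ is identified with its values on the reference orientation, then $y^-(\X)$ and $\chi(\X)\cdot y$ differ by a constant. The number of edges of $E'$ at $v$ is $d(v)$, and $d(C)=\sum_{v\in C}d(v)$.

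\section{Results}\label{res}

\subsection{Arc-disjoint paths}

The packing theorem for mixed graphs is a combination of Edmonds' theorem with the following orientation theorem.

\begin{theorem}[\cite{f78}, see \cite{book}]\label{frank}
Let $G=(V,E)$ be a graph and $p:2^V\to\mathbb Z$ an intersecting supermodular function with $p(\emptyset)=p(V)=0$. Then $G$ has an orientation in which at least $p(X)$ arcs enter every $X\subseteq V$ if and only if, for every subpartition $\mathcal P$ of $V$, at least $\sum_{X\in\mathcal P}p(X)$ edges enter some member of $\mathcal P$.
\end{theorem}

Hence the condition $d_E\ge p$ is necessary and the condition $d_E\ge2p$ is sufficient. We seek a statement of this kind for bisets.

\subsection{Vertex-disjoint paths}

For a matroid-rooted mixed graph $(H,\M)$ with $r_\M(R)=k$, we define
\begin{equation}\label{p}
p_H(\X)=k-r_\M(X_W\cap R)-|X_W\cap V|-d_A^-(\X)\qquad\text{if }\emptyset\ne X_I\subseteq V,
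\end{equation}
and $p_H(\X)=0$ for the other bisets. The following form of Menger's theorem is standard. A short proof is included in Section~\ref{proofs}.

\begin{lemma}\label{menger}
An orientation of $H$ is $\M$-connected if and only if at least $p_H(\X)$ oriented edges enter every biset $\X$.
\end{lemma}

For connectivity in both directions, Frank proposed that the factor $2$ is again correct.

\begin{conjecture}[\cite{f95}]\label{fc}
A graph on more than $k$ vertices has a $k$-connected orientation if $d_E(\X)\ge2(k-|X_W|)$ for every biset $\X$ with $X_I,X_E\neq\emptyset$.
\end{conjecture}

The counterexamples in \cite{ddg} refute the constant $2$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{gjkv} proved, by packing rigid subgraphs, that every $320k^2$-connected graph has a $k$-connected orientation. The constant was lowered in \cite{bby}.

\subsection{New results}

Our main theorem is the counterpart of Theorem~\ref{frank} for bisets.

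\begin{theorem}\label{main}
Let $G=(V,E)$ be a graph, $k$ a positive integer and $p$ an integer-valued positively intersecting supermodular function on the bisets of $V$. Suppose that whenever $p(\X)>0$, fewer than $k$ vertices of $X_W$ are incident to an edge. If
\[
d_E(\X)\ge(8k-2)\,p(\X)\quad\text{for every biset }\X,
\]
then $G$ has an orientation in which at least $p(\X)$ arcs enter every biset $\X$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(H,\M)$ be a matroid-rooted mixed graph with $r_\M(R)=k\ge1$. For $H$ to have an $\M$-connected orientation, the condition $d_E\ge p_H$ is necessary and the condition $d_E\ge(8k-2)p_H$ is sufficient.
\end{corollary}

The sufficient condition allows $H$ to have many separators of size $k$. It asks only that many edges cross each smaller one. The next theorem shows that the factor has to grow with $k$.

\begin{theorem}\label{lower}
Let $\ell\ge2$ and $k>\ell(\ell-1)$. There is a rooted mixed graph $H$ without a rooted $k$-connected orientation such that $d_E\ge\ell\,p_H$, where $p_H$ is taken for the uniform matroid of rank $k$.
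\end{theorem}

So for $k\ge4$, the factor $8k-2$ cannot be replaced by $\lfloor\sqrt k\rfloor$. The example also rules out every constant-factor version of Conjecture~\ref{fc} for mixed graphs.

\begin{corollary}\label{nofrank}
Let $\ell\ge2$ and $k>\ell(\ell-1)$. There is a mixed graph on more than $k$ vertices without a $k$-connected orientation such that $d_E(\X)\ge\ell\,(k-|X_W|-d_A^-(\X))$ for every biset $\X$ with $X_I,X_E\ne\emptyset$.
\end{corollary}

Finally, for $k=2$ the method handles both directions at once. For undirected graphs, the first bound of this kind was due to Jord\'an \cite{jor}.

\begin{theorem}\label{two}
Every $64$-connected mixed graph has a $2$-connected orientation. In particular, every $64$-connected digraph has a spanning $2$-connected subdigraph without $2$-cycles.
\end{theorem}

\section{Proofs}\label{proofs}

We start with two lemmas that serve both Theorem~\ref{main} and Theorem~\ref{two}. The proof of Theorem~\ref{two} refines that of Theorem~\ref{main} and is best read after it.

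\subsection{Two lemmas on tight bisets}

In this subsection, $y$ is a positive fractional orientation of an edge set $E'$. The first lemma is the usual uncrossing step.

\begin{lemma}\label{basis}
Let $\T$ be a family of bisets. Suppose that for any two crossing members $\X,\Y$ we have
\[
y^-(\X)+y^-(\Y)=y^-(\X\sqcap\Y)+y^-(\X\sqcup\Y),
\]
and each of $\X\sqcap\Y$ and $\X\sqcup\Y$ belongs to $\T$ or is entered by no edge of $E'$. Then $\T$ has a cross-free subfamily whose vectors form a basis of the span of $\{\chi(\X):\X\in\T\}$.
\end{lemma}

\begin{proof}
Since $y$ is positive, \eqref{sub} holds with equality for both orientations of every edge. Hence $\chi(\X)+\chi(\Y)=\chi(\X\sqcap\Y)+\chi(\X\sqcup\Y)$ for crossing members.

Let $\F$ be a maximal cross-free subfamily and $L$ the span of its vectors. It is enough to show that $L$ contains all vectors of $\T$. If not, choose $\X\in\T$ with $\chi(\X)\notin L$ crossing as few members of $\F$ as possible. It crosses some $\Y\in\F$. One of $\X\sqcap\Y$ and $\X\sqcup\Y$ has its vector outside $L$, and so belongs to $\T$. Neither of them crosses $\Y$. We therefore reach a contradiction if we show that every $\Z\in\F$ crossing one of them also crosses $\X$.

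As $\Z$ does not cross $\Y$, there are four cases. If $\Y\sqsubseteq\Z$, then $\Z$ crosses $\X\sqcup\Y$. So $Z_E$ meets $X_E$ and $\X\not\sqsubseteq\Z$. Moreover, $Z_I\supseteq Y_I$ meets $X_I$, and $\Z\not\sqsubseteq\X$ because $\Y\not\sqsubseteq\X$. If $Y_I\cap Z_I=\emptyset$, then again $\Z$ crosses $\X\sqcup\Y$. So $Z_E$ meets $X_E$, $Z_I$ meets $X_I$ and $\Z\not\sqsubseteq\X$. Moreover, $\X\not\sqsubseteq\Z$ because $X_I$ meets $Y_I$. The cases $\Z\sqsubseteq\Y$ and $Y_E\cap Z_E=\emptyset$ follow by exchanging inner sets and exteriors.
\end{proof}

The second lemma pays for a chain of bisets with ends of edges.

\begin{lemma}\label{chain}
Let $\X^1\sqsubseteq\dots\sqsubseteq\X^m$ be bisets with linearly independent vectors such that every $y^-(\X^i)$ is an integer. Let $X_I^m-X_O^1\subseteq C\subseteq X_I^m-X_I^1$, and let $t$ be the number of vertices in $(X_I^m-X_I^1-C)\cup X_W^m$ that are incident to an edge of $E'$. Then
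\[
2m\le\sum_{v\in C}\min\{d(v),4\}+2t+2 .
\]
\end{lemma}

\begin{proof}
Let $2\le i\le m$. An edge entering both $\X^{i-1}$ and $\X^i$ does so in the same direction. By linear independence, some edge enters exactly one of the two bisets. If it were the only one, $y^-(\X^i)-y^-(\X^{i-1})$ would not be an integer. So we can choose two such edges.

We charge each chosen edge to one of its ends. If it enters $\X^i$, it has an end in $X_I^i-X_I^{i-1}$, which receives a charge of the \emph{first kind}. If it enters $\X^{i-1}$, it has an end in $X_O^i-X_O^{i-1}$, which receives a charge of the \emph{second kind}. A vertex receives charges of a given kind for at most one index $i$, so it receives at most four charges.

No edge $vw$ is charged to $v$ twice. Otherwise it is charged with the first kind at some index $i$ and with the second kind at some index $j$. From $v\in X_I^i$ and $v\notin X_O^{j-1}$ we get $j\le i$. Then $w\in X_I^{j-1}\subseteq X_O^i$, although $vw$ enters $\X^i$. Thus $v$ receives at most $\min\{d(v),4\}$ charges.

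A charged vertex outside $C$ lies in $X_W^m$ or in $X_I^m-X_I^1-C\subseteq X_W^1$. It receives only the second kind in the former case and only the first kind in the latter. Hence for all but at most $t$ of the $m-1$ indices, both charges go to $C$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=4k-1$. We orient the edges one at a time. Let $F$ be the set of arcs obtained so far, $E'$ the set of remaining edges and $p'=p-d_F^-$. By \eqref{sub}, $p'$ is positively intersecting supermodular. Let $Q$ be the polytope of fractional orientations $y$ of $E'$ with
\begin{equation}\label{lp1}
y^-(\X)\ge\lambda p'(\X)\quad\text{for every biset }\X.
\end{equation}
We keep $Q$ nonempty. At the start, it contains the fractional orientation with all values $1/2$.

\begin{claim}\label{c1}
If $E'\neq\emptyset$, then no vertex of $Q$ is positive.
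\end{claim}

\begin{proof}
Suppose that $y$ is a positive vertex. Let $\T$ be the family of bisets with $p'(\X)>0$ for which \eqref{lp1} holds with equality. Any other biset with equality has $y^-(\X)=0$ and hence $\chi(\X)=0$. So the vectors of $\T$ span $\mathbb R^{E'}$.

We add a dummy vertex to the exterior of every biset, so that any two exteriors meet. If $\X,\Y\in\T$ cross, then
\[
y^-(\X)+y^-(\Y)\le\lambda p'(\X\sqcap\Y)+\lambda p'(\X\sqcup\Y)\le y^-(\X\sqcap\Y)+y^-(\X\sqcup\Y)\le y^-(\X)+y^-(\Y).
\]
Equality holds throughout, so Lemma~\ref{basis} applies. It gives a family $\F\subseteq\T$ of $|E'|$ bisets with independent vectors, any two of which are comparable or have disjoint inner sets. The inner sets are nonempty, so $\sqsubseteq$ turns $\F$ into a rooted forest. Let $a\ge1$ be the number of its leaves.

Partition $\F$ into \emph{segments}, that is, maximal sequences $\X^1,\dots,\X^m$ in which $\X^{i-1}$ is the only child of $\X^i$. A segment starts at a leaf or at a member with at least two children, so there are at most $2a-1$ segments. For each segment, Lemma~\ref{chain} with $C=X_I^m-X_I^1$ and $t\le k-1$ gives $2m\le d(C)+2k$.

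The sets $C$ and the inner sets of the leaves are pairwise disjoint. A leaf $\X$ satisfies $y^-(\X)\ge\lambda$ and all values of $y$ are less than $1$, so $d(X_I)\ge\lambda+1=4k$. Summing over the segments, we obtain
\[
2|\F|\le2|E'|-4ka+2k(2a-1)<2|E'|,
\]
a contradiction.
\end{proof}

As long as $E'\ne\emptyset$, take a vertex $y$ of $Q$. By Claim~\ref{c1}, some edge has an orientation of value $1$. We add this arc to $F$ and delete the edge from $E'$. If the arc enters $\X$, the left side of \eqref{lp1} drops by $1$ and the right side by $\lambda$. Otherwise neither side changes, because the opposite orientation has value $0$. So the restriction of $y$ belongs to the new polytope. When $E'=\emptyset$, \eqref{lp1} says that $d_F^-\ge p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{menger}]
Let $\emptyset\ne X_I\subseteq V$ and consider a fan from a basis to a vertex of $X_I$. Each of its $k$ paths starts in $X_W\cap R$, passes through $X_W\cap V$, or uses an arc entering $\X$. This gives necessity.

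For sufficiency, fix $v\in V$. The sets of initial vertices of fans to $v$ are the independent sets of a matroid $\Gamma$ on $R$. By the matroid intersection theorem, it suffices to show that $r_\M(R')+r_\Gamma(R-R')\ge k$ for all $R'\subseteq R$. By Menger's theorem, all paths from $R-R'$ to $v$ are met by a vertex set $U$ with $v\notin U$ and an arc set $J$ such that $|U|+|J|=r_\Gamma(R-R')$. Let $X_W=U\cup R'$, and let $X_I$ be the set of vertices from which $v$ is reachable after deleting $X_W$ and $J$. Then $v\in X_I\subseteq V$ and every arc entering $\X$ is in $J$. The condition for $\X$ yields $k\le r_\M(R')+|U|+|J|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity follows from Lemma~\ref{menger}. If $X_I\subseteq V$, then $X_W\cap R=X_O\cap R$. So $p_H$ is positively intersecting supermodular, by \eqref{sub} and the submodularity of $r_\M$. If $p_H(\X)>0$, then $|X_W\cap V|<k$, and no edge is incident to $R$. Thus Theorem~\ref{main} applies to the graph $(V\cup R,E)$, and Lemma~\ref{menger} completes the proof.
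\end{proof}

\subsection{Proof of Theorem \ref{lower} and Corollary \ref{nofrank}}

The construction is inspired by the hypergraphs of Pach, Tardos and T\'oth \cite{ptt}. One family of constraints forces a bad edge in each group, and another forbids every transversal of bad edges.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $V$ consist of the vertices $a_{ij}$ and $b_{ij}$ for $1\le i,j\le\ell$. Let $V_0$ be the set of all $a_{ij}$, and let $V_i=\{b_{i1},\dots,b_{i\ell}\}$ for $1\le i\le\ell$. The root set is the disjoint union of a set $R_0$ of size $k-1-\ell(\ell-1)$ and sets $R_1,\dots,R_\ell$ of size $k-1$. The edges are $a_{ij}b_{ij}$ for all $i,j$. The arcs are
\begin{itemize}
\item all arcs inside $V_i$ and all arcs from $R_i$ to $V_i$, for $0\le i\le\ell$;
\item the arcs from $b_{ij}$ to $a_{i,j+1}$, for $1\le i\le\ell$ and $1\le j<\ell$.
\end{itemize}
For $\emptyset\ne X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that send an arc of $A$ into $X$.

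\begin{claim}\label{c2}
We have $|N(X)|\ge k-1$. If equality holds, then at least $\ell$ edges join $X$ to a vertex outside $X\cup N(X)$.
\end{claim}

\begin{proof}
Suppose first that $X$ meets $V_i$ for some $i\ge1$. Then $R_i\subseteq N(X)$. In the case of equality, $N(X)=R_i$, so $V_i\subseteq X$ and $X\cup N(X)$ avoids $V_{i'}$ for all $i'\notin\{0,i\}$. If $X$ met $V_0$, it would contain $V_0$, and $b_{i'1}$ would lie in $X\cup N(X)$. So $X=V_i$, and its $\ell$ edges are as required.

Now let $X\subseteq V_0$. Then
\begin{equation}\label{nx}
N(X)=R_0\cup(V_0-X)\cup\{b_{ij}:j<\ell,\ a_{i,j+1}\in X\}.
\end{equation}
For each $i$ and each $j<\ell$, exactly one of $b_{ij}$ and $a_{i,j+1}$ is in $N(X)$. Hence $|N(X)|=k-1+|\{i:a_{i1}\notin X\}|$. In the case of equality, for each $i$ there is a largest $j$ with $a_{ij}\in X$. For this $j$ we have $b_{ij}\notin N(X)$, which gives $\ell$ edges.
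\end{proof}

Let $p_H(\X)>0$. Then $p_H(\X)=k-|X_W|-d_A^-(\X)$. Every vertex of $N(X_I)-X_W$ is the tail of an arc entering $\X$. So Claim~\ref{c2} gives $p_H(\X)=1$, $|N(X_I)|=k-1$ and $X_W\subseteq N(X_I)$, and therefore $d_E(\X)\ge\ell$.

Suppose that some orientation is rooted $k$-connected. Since $|N(V_i)|=k-1$ for $i\ge1$, there is an index $j(i)$ such that the edge $a_{ij(i)}b_{ij(i)}$ is directed towards $V_i$. Let $X=\{a_{ij}:j\le j(i)\}$. By \eqref{nx}, $|N(X)|=k-1$, and the only edges from $X$ to a vertex outside $X\cup N(X)$ are the edges $a_{ij(i)}b_{ij(i)}$. All of them are directed away from $X$. So $N(X)$ meets every path from $R$ to $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nofrank}]
Add to $H$ an arc from every vertex to every other vertex that is a root. Nothing changes for the bisets with $X_I\subseteq V$. In particular, in every orientation, $V_i$ for some $i\ge1$ or the set $X$ above has only $k-1$ in-neighbours. Now let $X_I$ contain a root and let $X_E\neq\emptyset$. Then
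\[
|X_W|+d_A^-(\X)\ge|X_W|+|X_E|\cdot|X_I\cap R|\ge|X_W|+|X_E|+|X_I\cap R|-1\ge|R|-1\ge k,
\]
because $|R|\ge2(k-1)$ and $k\ge3$. So the condition holds for $\X$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

Without roots, a cross-free family need not be nested. We show that every failure of nesting brings many additional edges.

\begin{proof}[Proof of Theorem \ref{two}]
Let $H=(V,A\cup E)$ be $64$-connected and $n=|V|$. Let $F$ consist of $A$ and the edges oriented so far, and let $E'$ be the set of remaining edges. A biset $\X$ is \emph{open} if $X_I,X_E\neq\emptyset$ and no arc of $F$ enters it. Let $Q$ be the polytope of fractional orientations $y$ of $E'$ with
\begin{equation}\label{lp2}
y^-(\X)\ge16\,(2-|X_W|)\quad\text{for every open biset }\X .
\end{equation}
By Menger's theorem, at least $64-|X_W|$ arcs and edges of $H$ enter every biset with $X_I,X_E\ne\emptyset$. So at the start, $Q$ contains the fractional orientation with all values $1/2$. If $y\in Q$ gives value $1$ to an orientation of an edge, we add that arc to $F$. The bisets it enters cease to be open, and the other inequalities are unaffected. When $E'=\emptyset$, no open biset has $|X_W|\le1$, so the orientation is $2$-connected. It therefore suffices to show that no vertex of $Q$ is positive while $E'\neq\emptyset$.

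Suppose that $y$ is a positive vertex. Let $\T$ be the family of open bisets with $|X_W|\le1$ and equality in \eqref{lp2}. If two members cross, then their meet and join are open by \eqref{sub}, and the right side of \eqref{lp2} is modular. As in Claim~\ref{c1}, Lemma~\ref{basis} gives a cross-free family $\F\subseteq\T$ of $|E'|$ bisets with independent vectors. By \eqref{lp2}, every open biset with $|X_W|\le1$ is entered by at least $17$ edges of $E'$.

\begin{claim}\label{far}
Let $\X,\Y\in\F$, and suppose that $P=X_I\cap Y_E$ and $P'=X_E\cap Y_I$ are nonempty. Then $|V-P-P'|\ge16(|X_W|+|Y_W|)$.
\end{claim}

\begin{proof}
No arc of $F$ joins $P$ and $P'$, in either direction. So at least $64-|V-P-P'|$ edges of $E'$ join them. Each contributes $1$ to $y^-(\X)+y^-(\Y)=64-16(|X_W|+|Y_W|)$.
\end{proof}

A member $\X$ of $\F$ has \emph{type 1} if $|X_I|\le|X_E|$ and \emph{type 2} otherwise. Its \emph{small side} $S(\X)$ is $X_I$ for type 1 and $X_E$ for type 2. Its \emph{big side} $B(\X)$ is the other of these two sets. Order $\F$ by increasing $|S(\X)|$, and in case of a tie by decreasing $|B(\X)|$. Two members \emph{meet} if their small sides do. We say that $\Y$ is \emph{nested} in $\X$ if $S(\Y)\subseteq S(\X)$ and $B(\X)\subseteq B(\Y)$.

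\begin{claim}\label{pairs}
Suppose that $\Y$ precedes and meets $\X$, and let $U=S(\X)\cap B(\Y)$. Then $S(\Y)\cap B(\X)=\emptyset$, and the following hold.
\begin{enumerate}
\item[(a)] If the types are equal, then $\Y$ is nested in $\X$.
\item[(b)] If the types differ, then $|U|\ge15(|X_W|+|Y_W|)$.
\item[(c)] If $\Y$ is not nested in $\X$, then $d(U)\ge17$.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that the big sides intersect. Each has at least $(n-1)/2$ vertices, and a common vertex of the small sides lies in neither. So if they are disjoint, both have exactly $(n-1)/2$ vertices. Then both walls have one vertex and both members have type 1. The sets $P$ and $P'$ of Claim~\ref{far} now miss at most three vertices, a contradiction.

If the types are equal, then the inner sets meet and the exteriors meet. So $\X$ and $\Y$ are comparable, and the choice of the order gives (a). This also gives $S(\Y)\cap B(\X)=\emptyset$.

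Let the types differ, and put $U'=S(\Y)\cap B(\X)$. The sets $P$ and $P'$ are $S(\X)\cap S(\Y)$ and $B(\X)\cap B(\Y)$ in some order. They are nonempty, so $\X$ and $\Y$ are incomparable. As they do not cross, one of $U$ and $U'$ is empty. Claim~\ref{far} gives $|U|+|U'|\ge15(|X_W|+|Y_W|)$. If $U'\ne\emptyset$, then $S(\X)-S(\Y)\subseteq Y_W$, and so $|S(\Y)|-|S(\X)|\ge|U'|-|Y_W|>0$. This contradicts the order. Thus $U'=\emptyset$ and (b) holds.

If $\Y$ is not nested in $\X$, then $X_W$ meets $S(\Y)$ or $Y_W$ meets $B(\X)$. By (b), $U\neq\emptyset$. One of $\X\sqcap\Y$ and $\X\sqcup\Y$ has $U$ and $S(\Y)\cup B(\X)$ as its inner set and exterior, in some order. This biset is open. Its wall is contained in $(X_W\cup Y_W)-(S(\Y)\cup B(\X))$, which has at most one vertex. So $17$ edges enter it, and (c) follows.
\end{proof}

We treat separately the members whose small side has exactly two vertices. Suppose that two of them meet. If their types differed, (b) would force both walls to be empty, and their vectors would be opposite. So they have the same type, and by (a) the same small side and different big sides. It follows that these small sides form a family of $g$ disjoint pairs, each belonging to at most two members.

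In each of these pairs we \emph{mark} a vertex $v$ with $d(v)\ge9$. Put $d'(v)=d(v)-4$ if $v$ is marked and $d'(v)=d(v)$ otherwise. Then
\begin{equation}\label{marks}
d'(v)\ge\min\{d(v),4\}\ \text{ for all }v,\qquad\text{and}\qquad d(U)\ge17\ \text{ implies }\ d'(U)\ge10 .
\end{equation}
Indeed, $d'(U)\ge13$ if $U$ has at most one marked vertex, and two marked vertices contribute at least $10$. Let $\F'$ consist of the members with $|S(\X)|\ne2$. We shall prove that
\begin{equation}\label{goal}
2|\F'|<d'(V).
\end{equation}
Then $2|\F|\le2|\F'|+4g<d'(V)+4g=2|E'|$, which is the desired contradiction. As $d'(V)>0$, we may assume that $\F'\ne\emptyset$.

From now on, all members belong to $\F'$. The \emph{parent} of $\Y$ is the first later member that meets $\Y$, if there is one. This defines a rooted forest.

\begin{claim}\label{forest}
Every later member that meets $\Y$ is an ancestor of $\Y$. Every ancestor $\X$ of $\Y$ satisfies $S(\Y)\cap B(\X)=\emptyset$.
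\end{claim}

\begin{proof}
By Claim~\ref{pairs}, a later member that meets $\Y$ has all but at most one vertex of $S(\Y)$ in its small side. Since $|S(\Y)|\neq2$, any two such members meet. The first statement follows by backward induction along the order.

Let $|S(\Y)|\ge3$. If $\Y$ meets an ancestor, then all but at most two vertices of $S(\Y)$ lie in the small side of that ancestor's parent. So $\Y$ meets all its ancestors, and Claim~\ref{pairs} gives the second statement. If $|S(\Y)|=1$, then $S(\Y)$ is contained in the small side of the parent, and we use backward induction again.
\end{proof}

A vertex is \emph{owned} by the first member whose small side contains it. By Claim~\ref{forest}, a leaf $\X$ owns $S(\X)$, and a member $\X$ with a unique child $\Y$ owns $S(\X)\cap B(\Y)$.

Partition $\F'$ into \emph{segments}, which are now the maximal sequences $\X^1,\dots,\X^m$ in which $\X^{i-1}$ is the only child of $\X^i$ and is nested in it. Let $a$ segments start at a leaf, $b$ at a member with at least two children, and $c$ at a member whose only child is not nested in it. Then $b\le a-1$. In the first and third cases, $\X^1$ owns a set of $d'$-value at least $10$, by Claim~\ref{pairs}(c) and \eqref{marks}.

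Consider a segment, and let $C$ be the set of vertices owned by $\X^2,\dots,\X^m$. A member that precedes and meets $\X^i$ is one of $\X^1,\dots,\X^{i-1}$ or a descendant of $\X^1$. Hence Claim~\ref{forest} gives
\[
S(\X^m)\cap B(\X^1)\subseteq C\subseteq S(\X^m)-S(\X^1),
\]
and the second inclusion is an equality if $\X^1$ is a leaf. In each member of type 2, exchange the inner set and the exterior. This changes the sign of its vector and keeps $y^-$ an integer. The segment becomes a chain, and Lemma~\ref{chain} applies with $t\le2$, or with $t\le1$ if $\X^1$ is a leaf. By \eqref{marks}, we get $2m\le d'(C)+6$, or $2m\le d'(C)+4$ if $\X^1$ is a leaf.

No vertex is owned twice. Summing over the segments, we obtain
\[
2|\F'|\le d'(V)-10(a+c)+4a+6b+6c<d'(V).
\]
This proves \eqref{goal} and the theorem.
\end{proof}

\section{Algorithmic aspects}\label{alg}

Both existence proofs are algorithms, and they can take weights into account. We assume that $\M$ is given by an independence oracle.

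\begin{theorem}
Under the sufficient condition of Corollary~\ref{cor}, or under the hypothesis of Theorem~\ref{two}, the required orientation can be found in polynomial time. If both orientations of every edge have a rational weight, it can be chosen so that its weight is at most half the sum of all these weights.
\end{theorem}

\begin{proof}
The inequalities \eqref{lp1} for $p=p_H$ can be separated in polynomial time. For each $v\in V$, we minimize the submodular function $y^--\lambda p'$ over the lattice of bisets with $v\in X_I\subseteq V$. The inequalities \eqref{lp2} can be separated by minimum cut computations, after guessing the wall and giving infinite capacity to the arcs of $F$. So in both cases a vertex of $Q$ of minimum weight can be found in polynomial time \cite{gls}.

We use such a vertex in each of the $|E|$ steps. Its restriction is feasible for the next step. Hence the weight of the oriented edges plus the optimum over $Q$ never increases. At the start, this quantity is at most the weight of the fractional orientation with all values $1/2$.
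\end{proof}

The same minimization tests the sufficient condition of Corollary~\ref{cor}. So for any matroid-rooted mixed graph of rank $k$, we can find in polynomial time either an $\M$-connected orientation or a biset $\X$ with $d_E(\X)<(8k-2)p_H(\X)$.

\end{document}
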